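\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rema}[prop]{Remark}
\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cM{\mathcal M}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fp{\mathfrak p}\def\fS{\mathfrak S}
\def\sa{\mathsf a}\def\sfc{\mathsf c}\def\se{\mathsf e}\def\sg{\mathsf g}\def\sk{\mathsf k}
\def\eps{\varepsilon}\def\vt{\vartheta}\def\one{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}

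\title[Manin's conjecture and dense exceptional sets]{Manin's conjecture for del Pezzo
surfaces of degree two with a Zariski dense exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Manin's conjecture, with Peyre's constant and equidistribution, for the Du Val
del Pezzo surfaces $w^2=xy(z^2+mxy)$ of degree $2$ over $\bQ$, where $m$ is not a square.
The exceptional set is the Zariski dense image of a quasi-\'etale double cover. We count
this set as well, and deduce that the closed-set version of the conjecture fails for every
anticanonical height. We also find the largest gain in Picard rank that a quasi-\'etale
cover can produce in degrees $1$ and $2$. This yields a surface of degree $1$ on which
every open set exceeds the predicted count by a factor $\gg(\log B)^3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

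Let $X$ be a weak del Pezzo surface over $\bQ$ with an anticanonical height $H$, and let
$N(V,H,B)$ be the number of rational points of height at most $B$ in a subset $V$.
The conjecture of Manin \cite{FMT89,BM90}, refined by Peyre \cite{Pey95}, asks for
\begin{equation}\label{eq-manin}
N(X\setminus Z,H,B)\sim c(X,H)\,B(\log B)^{\rho(X)-1}.
\end{equation}
In the closed-set version, $Z$ is a proper closed subset. In the thin-set version
\cite{Pey03,LST22}, it may also contain the images of the rational points of finitely many
covers. Le Rudulier \cite{LR19} and Browning and Heath-Brown \cite{BHB20} proved
\eqref{eq-manin} for varieties of higher dimension on which such covers must be removed.

Gao showed that the closed-set version can fail for surfaces \cite{Gao23}, and that for Du Val
del Pezzo surfaces the failure can come from a quasi-\'etale cover \cite{Gao24}. His main result
\cite[Theorem 1.2]{Gao24} has two parts. For two surfaces, of degrees $3$ and $2$, each
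choice of a closed set $Z$ violates \eqref{eq-manin} for \emph{some} height. For two
others, of degrees $2$ and $1$, he states a lower bound which exceeds \eqref{eq-manin} by
\emph{one} power of $\log B$. The arguments count only points coming from the cover.
They do not decide whether \eqref{eq-manin} becomes true once these points are removed.

We answer this question for an infinite family of degree $2$, which appears in Gao's
classification \cite[\S A.4]{Gao24}. For a squarefree integer $m\ne1$, define
\begin{align*}
S&=\{w^2=xy(z^2+mxy)\}\subset\bP(1,1,1,2),\\
T&=\{w_1^2=xy,\ w_2^2=z^2+mxy\}\subset\bP^4.
\end{align*}
The surface $S$ has type $2A_3+A_1$, and $w=w_1w_2$ defines a quasi-\'etale double cover
$\pi:T\to S$. Let $X$ and $Y$ be the minimal resolutions of $S$ and $T$. Put
$U=\{xyz\neq0\}\subset S$ and $Z=\pi(T(\bQ))$.

\begin{theo}\label{theo-main}
We have $\rho(X)=\rho(Y)=6$. For every anticanonical height $H$ on $X$ and every non-empty
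open subset $V\subset U$,
\begin{align}
N(V\setminus Z,H,B)&\sim c(X,H)\,B(\log B)^5,\label{eq-main1}\\
N(V,H,B)&\sim\Big(c(X,H)+\tfrac12\,c(Y,\pi^*H)\Big)B(\log B)^5.\label{eq-main2}
\end{align}
Moreover, $U(\bQ)\setminus Z$ is equidistributed for the Tamagawa measure of $X$.
\end{theo}

Thus the thin-set version holds for \emph{all} heights, and the closed-set version fails
for \emph{all} heights. Every set for which \eqref{eq-manin} holds on $X$ is Zariski dense.
For comparison, the recent account in \cite{CDH26} lists one Du Val del Pezzo surface of degree
$2$ for which Manin's conjecture is known. It is the $E_7$ surface of Baier and Browning
\cite{BB13}, and its exceptional set is closed.

Our second theorem makes the second part of Gao's theorem optimal.

\begin{theo}\label{theo-excess}
\begin{enumerate}
\item Let $T\to S$ be a non-trivial quasi-\'etale cover of Du Val del Pezzo surfaces over a
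number field, with minimal resolutions $Y$ and $X$. Then $\rho(Y)-\rho(X)$ is at most
$3,1,0,-1$ when $S$ has degree $1,2,3,4$, respectively.
\item The bounds in degrees $1$ and $2$ are attained over $\bQ$, by explicit surfaces $S_1$ and
$S_2$ whose minimal resolutions have Picard ranks $4$ and $3$. For every anticanonical height
and all non-empty open sets $V_i\subset S_i$,
\[N(V_1,H,B)\gg B(\log B)^6,\qquad N(V_2,H,B)\gg B(\log B)^3.\]
\end{enumerate}
\end{theo}

We do not obtain asymptotic formulas for the four particular surfaces in
\cite[Theorem 1.2]{Gao24}, or for $S_1$ and $S_2$.

To prove Theorem \ref{theo-main}, we first count points on the fibres of a conic bundle.
As in \cite{BB11,FLS18}, this leaves a divisor sum over the base. Here it is a sum of
$\tau_3$ over a sparse set of integers of size $P$, so we need level of distribution $P^{2/3}$.
We sort the points by the quadratic twist of $T$ to which they lift. For small twists we count
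lattice points. For large twists we use the Bombieri--Vinogradov method for convolutions
\cite{Mot76}, with a large sieve for ring class characters which we deduce from a theorem
of Young \cite{You22}. Both methods stop at twists of size $P^{2/3}$, and an upper bound of
the correct order disposes of the boundary between them. The device of joining two
complementary ranges is familiar from \cite{BHB20}.

\medskip\noindent{\bf Notations.}
\begin{itemize}
\item $L=\log B$ and $I(G)=[G,2G)$. Dyadic parameters run over $1,2,4,\dots$.
\item $\tau$ and $\tau_3$ are divisor functions, and $\vt(n)=\prod_{p\mid n}p/(p+1)$.
\item $\sum^*$ is a sum over primitive characters, and $\eps>0$ is arbitrarily small.
\item Implied constants may depend on $m$, $H$, $\eps$ and all data declared fixed.
\end{itemize}

\section{Preliminary}

\subsection{Peyre's constant}\label{sec-peyre}
Heights are attached to continuous adelic metrics on $-K_X$. Such a metric defines local
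measures $\omega_p$ for $p\le\infty$, and the Tamagawa measure
$\omega_H=\omega_\infty\prod_p(1-1/p)^{\rho(X)}\omega_p$, with the primes in increasing
order. If $X$ is $\bQ$-rational, then $c(X,H)=\alpha(X)\,\omega_H(X(\mathbf A_\bQ))$. Here
$\alpha(X)$ is $\rho(X)$ times the volume of the part of the dual of the effective cone
on which $-K_X\le1$.

For a split toric weak del Pezzo surface over $\bQ$, the rational points of the torus
satisfy \eqref{eq-manin} and are equidistributed for $\omega_H$; see \cite{BT98},
\cite[\S3.10]{CLT10} and \cite{Hua21}. By equidistribution, this remains true if the metric
is multiplied, at finitely many places, by functions which are bounded above and below
and continuous almost everywhere. This covers the height $\pi^*H$ on $Y$.

\subsection{Lattice points}
We use two standard facts about a lattice $\Lambda\subset\bR^2$, with shortest non-zero length
$\lambda_1(\Lambda)$, and a convex set $\mathcal K$.
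\begin{itemize}
\item[(L1)] If $\mathcal K$ has diameter $O(R)$, it contains
$\vol(\mathcal K)/\det\Lambda+O(1+R/\lambda_1(\Lambda))$ points of any translate of $\Lambda$.
\item[(L2)] If $\mathcal K$ is symmetric, its non-zero points in $\Lambda$ lie on
$O(1+\vol(\mathcal K)/\det\Lambda)$ lines through the origin.
\end{itemize}

\subsection{Sieve inequalities}
Young's large sieve \cite[Theorem 1.3]{You22} states that
\begin{equation}\label{eq-young}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\nu\bmod q}\Big|\sum_{a,b}\alpha_{a,b}\,\nu(a)\bar\nu(b)\Big|^2
\ll(Q^2+N)^{1+\eps}\sum_{a,b}|\alpha_{a,b}|^2,
\end{equation}
where $a,b$ are coprime integers with $0<|ab|\le N$. Heath-Brown's quadratic large sieve
\cite[Theorem 1]{HB95} states that, with $k$ and $n$ odd and squarefree,
\begin{equation}\label{eq-hb}
\sum_{k\le Q}\Big|\sum_{n\le N}\alpha_n\Big(\frac nk\Big)\Big|^2\ll(QN)^\eps(Q+N)\sum_n|\alpha_n|^2.
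\end{equation}
Shiu's theorem \cite{Shi80} gives, for fixed $\eta>0$, $(a,k)=1$, $k\le y^{1-\eta}$ and
$x^\eta\le y\le x$,
\begin{equation}\label{eq-shiu}
\sum_{x-y<n\le x,\ n\equiv a\,(k)}\tau_3(n)\ll\frac yk\Big(\frac{\varphi(k)}k\Big)^2(\log 2x)^2.
\end{equation}

\section{Constructions}

Put $K=\bQ(\sqrt m)$, with quadratic character $\chi$. The functions $t=w/xy$ and $\lambda=x/z$
identify $U$ with $\{t^2\ne m\}\times\mathbb G_m$, and $z^2=(t^2-m)xy$ on $U$.
In particular $X$ is $\bQ$-rational.

\subsection{The predicted constant}
On $\bR^5$ we use coordinates $\sa_1,\sa_2,\sfc_1,\sfc_2,\sfc_3$, and we put
$\sg=\sa_1+\sa_2$ and $\se=\sfc_1+\sfc_2+\sfc_3-\sg/2$. Let $\cC$ be the cone on which
the five coordinates and $\se$ are non-negative, and let
\[\cP=\cC\cap\{\sa_1+2\sfc_1+\sfc_2\le1,\ \ \sa_2+2\sfc_3+\sfc_2\le1\}.\]

\begin{prop}\label{prop-constant}
We have $\rho(X)=6$ and $\alpha(X)=\vol(\cP)/4=13/5760$. For almost all $p$,
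\begin{equation}\label{eq-local}
\omega_p(X(\bQ_p))=1+(6+2\chi(p))p^{-1}+p^{-2}.
\end{equation}
\end{prop}
\begin{proof}
The boundary $X\setminus U$ has eight components over $\bQ$. Over each of the $A_3$ points
$(0:1:0:0)$ and $(1:0:0:0)$ lie a middle curve $D_{r_i}$ and a pair $D_{a_i}$ of end curves
conjugate over $K$. The curve $D_{c_2}$ lies over the $A_1$ point $(0:0:1:0)$. The lines
$x=w=0$ and $y=w=0$ give $D_{c_1}$ and $D_{c_3}$, and $z=0$ gives a conjugate pair of lines $D_e$.
These are all the negative curves \cite[\S A.4]{Gao24}, so they generate the effective cone.
The local equations give
\begin{gather*}
\dv x=D_{a_1}+2D_{c_1}+D_{c_2}+2D_{r_1},\qquad \dv y=D_{a_2}+2D_{c_3}+D_{c_2}+2D_{r_2},\\
\dv z=D_{a_1}+D_{a_2}+D_e+D_{r_1}+D_{r_2}.
\end{gather*}
Over $\overline\bQ$ the Picard group of $U$ vanishes, and the units are generated by constants,
$\lambda$ and $t\pm\sqrt m$. So $\Pic(\overline X)_\bQ$ has character
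$(8+3\chi)-(2+\chi)=6+2\chi$. This gives $\rho(X)$ and \eqref{eq-local}.

The dual of $\Pic(X)$ consists of the integer vectors of degrees on the eight components
for which $\dv x$, $\dv y$ and $\dv z$ have a common degree $n$. The degrees
$\sa_1,\sa_2,\sfc_1,\sfc_2,\sfc_3,n$ identify it with the sublattice of $\bZ^6$ defined by
$n\equiv\sa_1+\sfc_2\equiv\sa_2+\sfc_2\pmod 2$, which has index $4$. The degree on $D_e$ is $\se$.
The slice $n=1$ of the dual cone is $\cP$, so $\alpha(X)=\vol(\cP)/4$.

Without the condition $\se\ge0$, the volume is $\int_0^1(1-s)^4ds/16=1/80$. For $\sfc_2=s$,
each of $\sa_1-2\sfc_1$ and $\sa_2-2\sfc_3$ has density $(1-s-|\cdot|)_+/4$. So the part with $\se<0$
has volume $\frac1{384}\int_0^1\big((2-4s)_+^4-4(1-3s)_+^4\big)ds=1/288$.
Hence $\vol(\cP)=13/1440$.
\end{proof}

The form $dt\,d\lambda/((t^2-m)\lambda)$ has divisor $-\dv z$. Therefore, on $U$,
\begin{equation}\label{eq-measure}
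H=\prod_{p\le\infty}H_p,\qquad H_p=\|z\|_p^{-1},\qquad
\omega_p=\frac{dt\,d\lambda}{|(t^2-m)\lambda|_p\,H_p}.
\end{equation}

\begin{nota}
Fix a finite set $\Sigma$ of places containing $\infty$, the primes dividing $2m$, and the primes below a
fixed set of integral ideals representing the class group of $K$. We take $\Sigma$ so large that,
for $p\notin\Sigma$, \eqref{eq-local} holds and $H_p=\max(|x|_p,|y|_p,|z|_p)/|z|_p$.
Let $M$ be $4$ times the product of the primes in $\Sigma$. A subscript $\Sigma$ on $\bQ$, $H$
or $|\cdot|$ denotes a product over $\Sigma$. For a non-zero integer $n$, let $n'=|n|_\Sigma$ be its
positive prime-to-$M$ part. Put
\[C_0=\prod_{p\nmid M}(1-p^{-2}),\qquad C_\Sigma=C_0\prod_{p\mid M}(1-p^{-1}),\qquad
\cU=\{t\in\bQ_\Sigma: t^2-m\in\bQ_\Sigma^\times\}.\]
For $t\in\bQ$, write $t=u/v$ in lowest terms with $v>0$, and $u^2-mv^2=de^2$ with $d$
squarefree and $e>0$. Then $(v,de)=1$, and a point of $U(\bQ)$ lies in $Z$ exactly when $d=1$.
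\end{nota}

\subsection{The fibres}
\begin{lemm}\label{lemm-fibre}
The points of $U(\bQ)$ above $t$ correspond bijectively to the choices of a $\Sigma$-unit $\iota$
and positive integers $a_1,a_2,c_1,c_2,c_3,r_1,r_2$ prime to $M$ with
\[a_1a_2=d',\quad c_1c_2c_3=v',\quad (a_1c_1r_1,a_2c_3r_2)=(c_2,r_1r_2)=1.\]
The point has $\lambda=\iota c_1^2c_2r_1/(a_2e'r_2)$, and its primitive integer coordinates satisfy
\[x'=a_1c_1^2c_2r_1^2,\qquad y'=a_2c_3^2c_2r_2^2,\qquad z'=d'e'r_1r_2.\]
The same holds with $\Sigma$ replaced by $\{\infty\}$ and $M$ by $1$.
\end{lemm}
\begin{proof}
Consider $v^2z^2=de^2xy$ at a prime $p\nmid M$. If $p\nmid v$, then $p$ divides at most
one of $x,y$, and $\ord_p(xy)\equiv\ord_p d\pmod 2$. This determines the $p$-parts of the $a_i$ and $r_i$.
If $p\mid v$ and $p\nmid z$, the $p$-part of $c_2$ is that of $(x,y)$, and the remaining even power
goes into $c_1^2$ or $c_3^2$. If $p\mid v$ and $p\mid z$, then one of $x,y$ is prime to $p$, say $y$,
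and $c_1,r_1$ have the $p$-parts of $v,z$. Conversely, the displayed numbers have no common factor
and satisfy the equation at every $p\nmid M$. Finally, $\lambda$ determines the point.
\end{proof}

Put $R_1=(B/a_1c_1^2c_2)^{1/2}$ and $R_2=(B/a_2c_3^2c_2)^{1/2}$. Then
\begin{equation}\label{eq-R}
R_1R_2=\frac B{d'^{1/2}v'},\qquad \frac{c_1^2c_2R_1}{a_2e'R_2}=\frac{v'}{d'^{1/2}e'}.
\end{equation}
Use the lemma with $\{\infty\}$. Then $H\le B$ implies $r_i\ll R_i$ and $r_1r_2\ll B/|d|e$.
The number of such pairs is at most a constant times the area of this region. If $|t|$ is large, then
$|d|^{1/2}e\asymp|u|$. So the number of points of height at most $B$ above $t$ is
\begin{equation}\label{eq-fibrebound}
\ll\tau(d)\tau_3(v)\log(2+|t|)\,\frac B{|d|^{1/2}\max(|u|,v)},
\end{equation}
and there are none unless $\max(|u|,v)\ll B$.

\subsection{The twists}
Identify $\cO=\bZ[\sqrt m]$ with $\bZ^2$, with Euclidean norm $|\cdot|$. For $\xi=\xi_1+\xi_2\sqrt m$,
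put $\Im\xi=\xi_2$ and $t(\xi)=\xi_1/\xi_2$. The \emph{content} of $\xi$ is $(\xi_1,\xi_2)$, and $\xi$ is
\emph{primitive} if its content is $1$.

Let $d\neq1$ be a squarefree norm from $K$, and let $\fa$ be an integral ideal of norm $d'$.
There is an element $\gamma\in\cO$ such that $N\gamma\in d\,\bQ^{\times2}$, the part of
$(\gamma)$ prime to $M$ is $\fa$, and both conjugates of $\gamma$ have size $\asymp|d|^{1/2}$.
Indeed, if $N\xi=d$, then $(\xi)=(k)\fa\mathfrak s\fb^2$ with $k\in\bQ^\times$ and $\mathfrak s$ a
squarefree ideal dividing $M$. After multiplying $\xi$ by a rational number and a square, we may assume that
$k=1$ and that $\fb$ is one of the fixed representatives. It remains to multiply by $2$ and
by the square of a suitable unit.

Choose one $\gamma$ for each pair $(d,\fa)$, and let $\Gamma$ be the set of these elements.
They have bounded content, and $O(G)$ of them have $|d|\ll G$. Since $N\gamma$ is not a square,
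\begin{equation}\label{eq-nonzero}
\Im(\gamma\beta^2)\ne0\qquad(\gamma\in\Gamma,\ 0\ne\beta\in\cO).
\end{equation}
This is where the removal of $Z$ is used.
Call $(\gamma,\beta)\in\Gamma\times\cO$ \emph{admissible} if $\beta$ is primitive and no prime
$p\nmid M$ divides $\gamma\beta$.

\begin{lemm}\label{lemm-twist}
The map $(\gamma,\beta)\mapsto t(\gamma\beta^2)$ is four-to-one from the admissible pairs onto
$\{t\in\bQ:d\neq1\}$. For an admissible pair, $\gamma\beta^2$ has bounded content, prime to every $p\nmid M$.
In particular $v'=(\Im\gamma\beta^2)'$ and $e'=(N\beta)'$.
\end{lemm}
\begin{proof}
The class of $N\gamma$ modulo squares must be that of $d$. For each $\gamma$ belonging to $d$,
Hilbert's Theorem 90 gives $u+v\sqrt m\in\gamma K^{\times2}\bQ^\times$. Squaring on
$K^\times/\bQ^\times$ has kernel $\{1,\sqrt m\}$, so exactly four primitive $\beta$ satisfy
$t(\gamma\beta^2)=t$. Let $p\mid d'$, and let $\fp$ be the prime above $p$ which divides
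$u+v\sqrt m$. Then $\ord_\fp(\gamma\beta^2)>\ord_{\bar\fp}(\gamma\beta^2)$. If $\fp\mid\fa$, this
forces $\bar\fp\nmid\beta$, so $p\nmid\gamma\beta^2$. If $\bar\fp\mid\fa$, it forces $\fp\mid\beta$, so
$p\mid\gamma\beta$. Hence exactly one $\fa$ gives admissible pairs. The remaining assertions
follow because the content of $\beta^2$ divides $2m$ and $N\gamma/d'$ is bounded.
\end{proof}

Let $\cA(G,E)$ be the set of admissible pairs with $|d|\in I(G)$ and $|\beta|^2\in I(E)$.
We call it a \emph{block}, and always write $P=G^{1/2}E$. On a block, $\max(|u|,v)\asymp P$.
If $t$ also lies in a fixed compact subset of $\cU$, then
\begin{equation}\label{eq-sizes}
v'\asymp P,\qquad d'e'\asymp GE.
\end{equation}

For $(q,M)=1$, let $\cT_q=(\cO/q)^\times/(\bZ/q)^\times\subset\bP^1(\bZ/q)$. Its characters
are extended by zero. The group $\cT_{p^j}$ is cyclic of order $p^{j-1}(p-\chi(p))$, with
quadratic character $\xi\mapsto(N\xi/p)$. For an admissible pair, $q\mid v$ if and only if
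$\gamma,\beta$ are units modulo $q$ and $\gamma\beta^2=1$ in $\cT_q$. For given $\gamma$,
the number of solutions $\beta\in\cT_q$ is
\[n_d(q)=\one_{(d,q)=1}\prod_{p\mid q}\Big(1+\Big(\frac dp\Big)\Big).\]
A solution $\beta_0$ spans a lattice $\Lambda=\bZ\beta_0+q\cO$ of index $q$, and
$q\mid\Im\gamma\beta^2$ for every $\beta\in\Lambda$.

\section{Distribution of points on the twists}

\subsection{A large sieve for ring class characters}
\begin{lemm}\label{lemm-LS}
If $|\alpha_\xi|\le1$, then
\[\sum_{\substack{q\le Q\\(q,M)=1}}\ \sideset{}{^*}\sum_{\psi\in\widehat{\cT}_q}
\Big|\sum_{0<|\xi|^2\le N}\alpha_\xi\psi(\xi)\Big|^2\ll(QN)^\eps(Q^2+N)N.\]
\end{lemm}
\begin{proof}
Sorting by content and using Minkowski's inequality, we reduce to primitive $\xi=a+b\sqrt m$.
The terms with $ab=0$ contribute $O(Q^2)$, so we omit them.

Give $\bP^1(\bZ/q)$ the uniform probability measure. Let $W_q=\bigotimes_{p^j\|q}W_{p^j}$, where
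$W_{p^j}$ is the space of functions orthogonal to those factoring through $\bP^1(\bZ/p^{j-1})$.
The primitive $\psi$ are orthogonal elements of $W_q$ of norm at most $1$. For the functional
$\ell(F)=\sum\alpha_\xi F(\xi)$, Bessel's inequality gives $\sum^*_\psi|\ell(\psi)|^2\le\|\ell|_{W_q}\|^2$.

For coprime $k_1,k_2$ and a primitive Dirichlet character $\nu$, put
\[F_{k_1,k_2,\nu}(a:b)=\one_{k_1\mid a,\,k_2\mid b}\ \nu(a/k_1)\bar\nu(b/k_2).\]
A dimension count shows that $W_{p^j}$ has the following basis. It contains the $F_{k_1,k_2,\nu}$ with
$k_1k_2=p^i$, $0\le i<j$, and $\nu$ of conductor $p^{j-i}$; these have squared norm $\asymp p^{-i}$.
It also contains $\one_{p^j\mid a}-\theta\one_{p^{j-1}\mid a}$ and its analogue for $b$, of squared norm
$\asymp p^{-j}$, where $\theta=1/p$ for $j\ge2$ and $\theta=1/(p+1)$ for $j=1$. The basis is
orthogonal, except that for $j=1$ the last two vectors have correlation $-1/p$.
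Hence, for $q=p^j$, for every functional $\ell$, and with an absolute constant $C$,
\[\|\ell|_{W_q}\|^2\le C^{\omega(q)}\sum_{\substack{k_1k_2fl=q\\(k_1,k_2)=1}}\frac{k_1k_2}l\
\sideset{}{^*}\sum_{\nu\bmod f}|\ell(F_{k_1,k_2,\nu})|^2.\]
Here $\omega(q)$ is the number of primes dividing $q$. Inequalities between positive semidefinite
forms are preserved by tensor products, so this holds for all $q$.
Now fix $k_1,k_2,l$, and apply \eqref{eq-young} to the $O(N/k_1k_2)$ pairs $(a/k_1,b/k_2)$, with
$f\le Q/k_1k_2$. The total is
\[\ll(QN)^\eps\sum_{k_1,k_2,l\le Q}\frac{k_1k_2}l\cdot\frac{Q^2+N}{k_1k_2}\cdot\frac N{k_1k_2}.\qedhere\]
\end{proof}

\subsection{The level of distribution}
Fix a power $M_1$ of $M$, a class in $\cO/M_1$ divisible by no prime factor of $M$, and a
sector $\mathcal R$ of an annulus about the origin. Let $\cB$ be the set of elements of
$\cO\cap E^{1/2}\mathcal R$ in this class, and put $\vol\cB=E\vol(\mathcal R)/M_1^2$.
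Let $A_\gamma(q)$ count the $\beta\in\cB$ for which $(\gamma,\beta)$ is admissible and $q\mid v$.

\begin{prop}\label{prop-level}
Fix $\delta>0$. Suppose that $B^\delta\le G,E\le B^{1/\delta}$ and
$Q\le B^{-\delta}\max(E,(GE)^{1/2})$. If $\alpha_\gamma\ll\tau(d)$ is supported on $|d|\asymp G$, then
\[\sum_{\substack{q\le Q\\(q,M)=1}}\Big|\sum_{\gamma\in\Gamma}\alpha_\gamma
\Big(A_\gamma(q)-C_0\vol(\cB)\,\vt(d')\frac{\vt(q)n_d(q)}q\Big)\Big|\ll GE\,B^{-\delta/200}.\]
\end{prop}
\begin{proof}
We may assume $(d,q)=1$. Detect admissibility by $\sum\mu(k)\one_{\beta\in L_k}$, where $(k,M)=1$ and
$L_k=\{\beta:k\mid\gamma\beta\}$. For squarefree $k$, the lattice $L_k$ has index $k^2/(k,d)$,
and this index divides the norm of each of its elements. It therefore has $O(E(k,d)/k^2)$ points in $\cB$.
By \eqref{eq-nonzero}, a pair $(\gamma,\beta)$ satisfies $q\mid\Im\gamma\beta^2$ for only $O(B^\eps)$ moduli.
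So we may restrict to $k\le k_0=B^{\delta/100}$ at a total cost $O(B^\eps GE/k_0)$.
The same bound covers the completion of the sums over $k$ in the main terms below.

{\bf Case A.} Suppose $E\ge G$, so that $Q\le B^{-\delta}E$. Each $\beta$ counted by $A_\gamma(q)$ lies in
exactly one of the $n_d(q)$ lattices $\Lambda$. The lattice $\Lambda\cap L_k$ has index $qk^2/(k,dq)$.
Apply (L1) to it. The main terms, summed over $k$, give $C_0\vol(\cB)\vt(d')\vt(q)/q$ for each $\Lambda$.
Since $\lambda_1(\Lambda)\ll Q^{1/2}$, each error is $O(E^{1/2}/\lambda_1(\Lambda))$.
For given $\gamma$, a non-zero vector lies in $O(B^\eps)$ of the lattices $\Lambda$ as $q$ varies, by \eqref{eq-nonzero}.
The total error is thus
\[\ll B^\eps k_0G\sum_{0<|\beta|\ll Q^{1/2}}\frac{E^{1/2}}{|\beta|}\ll B^\eps k_0G(EQ)^{1/2},\]
which is acceptable.

{\bf Case B.} Suppose $G>E$, so that $Q\le B^{-\delta}(GE)^{1/2}\le B^{-\delta}G$.
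Detect the condition $q\mid v$ by $|\cT_q|^{-1}\sum_\psi\psi(\gamma)\psi(\beta)^2$. Only $k$ prime to $q$ contribute.
For a character $\psi$ of $\cT_q$ of conductor $f$, we have
\begin{equation}\label{eq-smallchar}
\sum_{\beta\in\cB\cap L_k}\psi(\beta)=\one_{\psi=1}\frac{\vol\cB}{[\cO:L_k]}\cdot\frac{\varphi(q)|\cT_q|}{q^2}+O(B^\eps f^2E^{1/2}).
\end{equation}
To see this, use M\"obius inversion over the ideals dividing $q$ and prime to $f$, split into classes modulo $f$,
and apply (L1). The sum of $\psi(\gamma)$ over the real characters is $n_d(q)$. By \eqref{eq-smallchar},
these characters give the stated main term, with total error $O(B^\eps k_0GE^{1/2})$.

For the other characters, fix $k$ and the class of $\gamma$ modulo $k$. There are $O(k_0^3)$ choices, and
$L_k$ no longer depends on $\gamma$. Write $q=fl$ with $f\in I(F)$ the conductor, and fix $l$.
Since $|\cT_q|^{-1}\ll B^\eps/Fl$, it suffices to bound
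\[\Xi=\frac1F\sum_{f\in I(F)}\ \sideset{}{^*}\sum_{\psi^2\ne1}
\Big|\sum_\gamma\alpha_\gamma\psi(\gamma)\Big|\,\Big|\sum_{\beta\in\cB\cap L_k}\psi(\beta)^2\Big|,\]
where $\gamma$ and $\beta$ are restricted to be units modulo $l$. If $F\le B^{\delta/10}$, then
\eqref{eq-smallchar} gives $\Xi\ll B^\eps F^3GE^{1/2}\ll GEB^{\eps-\delta/5}$.

Otherwise, write $f=f_1f_2$, where $f_1$ is the product of the primes at which $\psi$ is quadratic.
Since $f$ is odd, $\psi^2$ has conductor $f_2$. For given $f_1$, each character arises as $\psi^2$
at most $O(B^\eps)$ times. Lemma \ref{lemm-LS}, applied for each $f_1$, bounds the sum of the squares of the
$\beta$-sums by
\[B^\eps\sum_{f_1\le2F}(F^2/f_1^2+E)E\ll B^\eps(F^2+FE)E.\]
The corresponding bound for the $\gamma$-sums is $B^\eps(F^2+G)G$. By the Cauchy--Schwarz inequality,
\[\Xi\ll B^\eps GE\Big(\frac{F^2}{GE}+\frac FG+\frac1E+\frac1F\Big)^{1/2}\ll GE\,B^{\eps-\delta/20}.\]
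This is still acceptable after multiplication by $k_0^3$.
\end{proof}

\subsection{Quadratic characters}
Put $g(n)=\one_{(n,M)=1}\,\mu^2(n)\prod_{p\mid n}(1+\chi(p))$. If $d\ne1$ is a squarefree norm,
then exactly $g(d')$ elements of $\Gamma$ belong to $d$.

\begin{lemm}\label{lemm-quad}
Let $i\in\{0,1,2\}$, let $\nu$ be a character modulo $M$, and let $G=G_1G_2$ and $Q,l\ge1$. Then
\[\sum_{\substack{1<k\le Q\\(k,M)=1}}\frac{\mu^2(k)}k\,\Big|\sum_{\substack{a_1\in I(G_1),\,a_2\in I(G_2)\\(a_1a_2,l)=1}}
\frac{(g\vt^i\nu)(a_1a_2)}{a_1a_2}\Big(\frac{a_1a_2}k\Big)\Big|\ll(GQl)^\eps G^{-1/18}.\]
\end{lemm}
\begin{proof}
By \eqref{eq-hb}, the range $k\in I(F)$ contributes $\ll(GF)^\eps(1/G+1/F)^{1/2}$.
This handles $k>G^{1/9}$. For smaller $k$, suppose $G_1\ge G_2$ and fix $a_2$. The character
$\nu_k=\nu\cdot(\cdot/k)$ and its twist by $\chi$ are non-principal, of modulus $O(k)$. The
Dirichlet series of $(g\vt^i\nu_k)(a_1)\one_{(a_1,a_2l)=1}$ is $L(s,\nu_k)L(s,\nu_k\chi)$ times a series whose
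terms have absolute sum $O((a_2l)^\eps)$ at $s=2/3$. By the hyperbola method, the sum of
$\nu_k*\nu_k\chi$ up to $n$ is $O(kn^{1/2})$. So the inner sum in the lemma is
$O((Gl)^\eps kG_1^{-1/3})$. Now use $G_1\ge G^{1/2}$ and sum over $k\le G^{1/9}$.
\end{proof}

\subsection{An upper bound}
\begin{lemm}\label{lemm-linear}
Let $(\mu_1,\mu_2)=1$, $N_1,N_2\gg P^{1/16}$ and $|\mu_1|N_1+|\mu_2|N_2\ll P$. The sum of
$\tau_3(|\mu_1n_1+\mu_2n_2|)$ over $|n_i|\le N_i$, omitting zeros, is $O(N_1N_2(\log2P)^2)$.
\end{lemm}
\begin{proof}
The case $\mu_1=0$ and the terms with $n_2=0$ are immediate. Otherwise fix $n_2$ and put $j=(\mu_1,n_2)$.
After division by $j$, the values run through a reduced class modulo $|\mu_1|/j$. By \eqref{eq-shiu},
the sum over $n_1$ is
\[\ll N_1(\log2P)^2(\varphi(|\mu_1|)/\mu_1)^2\,F(j),\qquad F(j)=\tau_3(j)(j/\varphi(j))^2.\]
We have $F=1*F_0$ with $F_0\ge0$, $F_0(p)=2+O(1/p)$ and $F_0(p^i)\ll i^2$. So the sum of $F(j)$ over $n_2$ is
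$\ll N_2\sum_{k\mid\mu_1}F_0(k)/k\ll N_2(\mu_1/\varphi(|\mu_1|))^2$.
\end{proof}

For $0<\kappa\le1$, call $t$ \emph{$\kappa$-extreme} if $\max(1,|t|_p)\ge1/\kappa$ or $|t^2-m|_p\le\kappa^2$
for some $p\in\Sigma$. Every $t$ is $1$-extreme.

\begin{prop}\label{prop-upper}
The sum of $\tau(d)\tau_3(v')$ over the pairs in $\cA(G,E)$ with $t$ $\kappa$-extreme is
\[\ll(\kappa+P^{-1/16})\,GE\,(\log2P)^3.\]
\end{prop}
\begin{proof}
We may assume $\kappa\ge P^{-1/16}$. With $\|\cdot\|_p$ the sup norm, such a pair satisfies, at some $p\in\Sigma$,
\[\text{(a)}\ \ |\Im\gamma\beta^2|_p\ll\kappa\|\gamma\|_p\|\beta\|_p^2\qquad\text{or}\qquad
\text{(b)}\ \ |N\beta|_p\ll\kappa\|\beta\|_p^2.\]
The two quadratic forms in $\beta$ have discriminants $4N\gamma$ and $4m$, and $|N\gamma|_p\asymp\|\gamma\|_p^2$.
So for fixed $\gamma$, either condition confines $\beta$ to $O(1)$ symmetric strips of width $O(\kappa E^{1/2})$ if $p=\infty$,
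and to $O(1)$ lattices of $p$-power index $\asymp1/\kappa$ if $p<\infty$. For fixed $\beta$, condition (a) confines
$\gamma$ in the same way.

{\bf Case A.} Suppose $E\ge P^{3/4}$. We have $\tau_3(v')\le3\sum\tau(q)$, summed over $q\mid v'$ with $q\ll P^{2/3}$.
By (L2), the sum of $\tau_3(v')$ over $\beta$ is
\[\ll\sum_{q\ll P^{2/3},\,(q,M)=1}\tau(q)n_d(q)\Big(\frac{\kappa E}q+1\Big)\ll\kappa E\big(1+(\log2P)^2L_d^2\big).\]
Here $L_d=\sum_{(n,M)=1}(d/n)n^{-\sigma}$ with $\sigma=1+1/\log2P$, and we used Rankin's trick and $\kappa E\ge P^{11/16}$.
It suffices to prove
\begin{equation}\label{eq-meanL}
\sum_{\gamma\in\Gamma,\ |d|\in I(G)}\tau(d)(1+L_d^2)\ll G\log2G.
\end{equation}
Since $d\ne1$, we may truncate $L_d$ at $n\le G$ with error $O(1)$. By positivity, we may then sum over
all $d=\iota a_1a_2$, with $\iota$ a squarefree $\Sigma$-unit and with weight $Gg(a_1a_2)/a_1a_2$, in $O(\log2G)$ dyadic boxes with
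$G_1G_2\asymp G$. Expand the square and write $n_1n_2=kl^2$ with $k$ squarefree. The terms with $k=1$, like the
constant term, give $O(G)$ per box, because $g\le1*\chi$. The others give $O(G^{17/18+\eps})$ by Lemma \ref{lemm-quad}.
This proves \eqref{eq-meanL}.

{\bf Case B.} Suppose $E<P^{3/4}$, so that $G>P^{1/2}$. Fix $\beta$. We bound $\tau(d)$ by a constant times the number of
ideals $\fb\mid\fa$ with $N\fb\le d'^{1/2}$, and fix $\fb$ as well. The lattice $\fb\cap\cO$ has index $N\fb$ and
minimum $\gg(N\fb)^{1/2}$. Under (a), the elements $\gamma$ lie in $O(1)$ intersections of a symmetric convex set with a sublattice
of $\fb\cap\cO$, with area over determinant $\asymp\kappa G/N\fb$. In a basis realising the successive minima,
each intersection is contained in a box $|n_i|\le N_i$ with
\[N_1N_2\asymp\kappa G/N\fb,\qquad N_2\le N_1\ll(G/N\fb)^{1/2}.\]
Hence $N_2\gg\kappa G^{1/4}\ge P^{1/16}$. The linear form $\Im\gamma\beta^2$ is $O(P)$ on the box. No prime $p\nmid M$
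divides both of its coefficients. Otherwise $p$ would divide the ideal $\fb\beta^2$, and no admissible pair would occur.
Lemma \ref{lemm-linear} now gives $O(\kappa G(\log2P)^2/N\fb)$. Summing over $\fb$ and $\beta$ gives the required bound.

Under (b), we use the same estimate for $\gamma$ with $\kappa=1$. As $N\beta$ is a non-zero integer, (b) forces $\kappa E\gg1$.
So (L2) leaves only $O(\kappa E)$ choices of $\beta$.
\end{proof}

\section{Summation over the base}

Put $\Theta(\mathbf c)=\one_{(c_1,c_3)=1}\,\vt(c_1c_2c_3)\varphi(c_2)/c_2$. For continuous compactly
supported functions $\Phi$ on $\cU$ and $h$ on $\bR^5$, define
\[\cM=\sum_{t\in\bQ,\ d\ne1}\frac{\Phi(t)}{d'e'}\sum_{\substack{a_1a_2=d'\\c_1c_2c_3=v'}}\vt(d')\Theta(\mathbf c)\,
h\Big(\frac{\log a_1}L,\frac{\log a_2}L,\frac{\log c_1}L,\frac{\log c_2}L,\frac{\log c_3}L\Big).\]
Define also
\[\fS=\prod_{p\mid M}\Big(1-\frac1p\Big)^4\prod_{p\nmid M}\Big(1-\frac1p\Big)^4F_p,\qquad
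F_p=\frac{1+(6+2\chi(p))p^{-1}+p^{-2}}{(1+p^{-1})^2}.\]

\begin{prop}\label{prop-base}
As $B\to\infty$,
\[L^{-5}\cM\longrightarrow\frac{C_\Sigma\fS}2\int_\cU\frac{\Phi(t)\,dt}{|t^2-m|_\Sigma}\int_\cC h.\]
If the weight $\vt(d')\Theta(\mathbf c)$ is omitted, the same holds with another constant in place of $\fS$.
\end{prop}
\begin{proof}
We treat the weighted sum. The unweighted proof is the same, with only the term $b=1$ in Step 2.

{\bf Step 1: reductions.} By Lemma \ref{lemm-twist}, $\cM$ is a quarter of a sum over admissible pairs.
By \eqref{eq-sizes} and Proposition \ref{prop-upper}, each block contributes $O(L^3)$, even with absolute values.
On a block, the argument of $h$ satisfies $\sg=(\log G+O(1))/L$ and $\se=(\log E+O(1))/L$.
So the $\delta$-neighbourhoods of the hyperplanes $\sg=0$, $\se=0$ and $\sg=\se$ contribute $O(\delta L^5)$, with a constant
independent of $\delta$. By a partition of unity, we may assume that there are a small $\delta>0$ and an index $j$ such that
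\[\sg,\ \se,\ |\sg-\se|>20\delta,\qquad\sfc_j>\tfrac13(\sfc_1+\sfc_2+\sfc_3)-\delta\]
on the support of $h$. Write $q_1,q_2$ for the two variables $c_i$ with $i\ne j$.

Split into ranges $a_i\in I(G_i)$ and $|\beta|^2\in I(E)$, and now put $G=G_1G_2$. In the argument of $h$, replace
$a_i$ by $G_i$ and $c_j$ by $P/q_1q_2$, and call the result $h_0(q_1,q_2)$. By uniform continuity, this changes $\cM$ by $o(L^5)$.
When $h_0\ne0$ we have $q_1q_2\le P^{2/3}B^\delta$. Since $P^{2/3}=G^{1/3}E^{2/3}$, we also have
\begin{equation}\label{eq-room}
\max(E,(GE)^{1/2})\ge P^{2/3}B^{3\delta}.
\end{equation}

The function $E\,\Phi(t(\gamma\beta^2))/|N\beta|_\Sigma$ is uniformly continuous in the real variables
$\gamma G^{-1/2}$, $\beta E^{-1/2}$ and in the $p$-adic variables $\gamma,\beta$ for $p\mid M$.
Partition the range of $\beta$ into finitely many sets $\cB$ as in Proposition \ref{prop-level}. For each $\gamma$,
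replace the function by its mean on the corresponding region of $\bR^2\times\prod_{p\mid M}\bZ_p^2$.
For a sufficiently fine fixed partition, the cost is an arbitrarily small multiple of $L^5$.

{\bf Step 2: elimination of $c_j$.} M\"obius inversion gives $\Theta(\mathbf c)=\sum_{b\mid c_j}\Theta_j(q_1,q_2;b)$, with
\[|\Theta_j(q_1,q_2;b)|\le\mu^2(b)\prod_{p\mid b,\ p\nmid q_1q_2}\frac2p.\]
We claim that the terms with $b>B^\delta$ are negligible. Put $b_1=(b,q_1q_2)$. If $b/b_1>B^{\delta/2}$, the coefficient is
$O(B^{\eps-\delta/2})$. Otherwise $b_1^2\mid v'$ with $B^{\delta/2}<b_1\ll P^{1/2}$. Fix $\gamma$ or $\beta$, and apply (L2) to the other
variable. This shows that $\ll B^\eps GE(b_1^{-2}+1/\max(G,E))$ pairs satisfy $b_1^2\mid v$.
As $\max(G,E)\ge P^{2/3}$, the discarded terms contribute $O(B^\eps(B^{-\delta/2}+P^{-1/6}))$ in all. This proves the claim.

The only remaining condition is $q\mid v$, where $q=q_1q_2b\le P^{2/3}B^{2\delta}$. By \eqref{eq-room}, Proposition \ref{prop-level}
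applies. Its error term contributes $O(B^{\eps-\delta/200})$ to $\cM$.

{\bf Step 3: the integral over $\beta$.} The main terms for the sets $\cB$ add up to $C_0$ times the integral of
$\Phi(t(\gamma\beta^2))/|N\beta|_\Sigma$ over the real annulus and the primitive $p$-adic vectors.
Put $s=t(\beta)$ and integrate radially. The result is
\[C_\Sigma\log2\int\Phi\big(t(\gamma(s+\sqrt m)^2)\big)\frac{ds}{|s^2-m|_\Sigma}.\]
Now $ds/|s^2-m|_p$ is a Haar measure on $(K\otimes\bQ_p)^\times/\bQ_p^\times$. Squaring on this group is two-to-one,
multiplies the measure locally by $|2|_p$, and has as image the classes of square norm. Since $|2|_\Sigma=1$, the last expression equals
\[2^{|\Sigma|}C_\Sigma\log2\cdot J(\sk),\qquad J(\sk)=\int_{t^2-m\in\sk}\frac{\Phi(t)\,dt}{|t^2-m|_\Sigma},\]
where $\sk$ is the class of $d$ in $\bQ_\Sigma^\times/\bQ_\Sigma^{\times2}$.

Fix $\sk$ with $J(\sk)\ne0$. Then $\sk$ is a local norm at each place of $\Sigma$. The condition $d\in\sk$ fixes $d/d'$,
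and restricts $d'$ to a coset $\mathcal D_\sk$ of the squares in $(\bZ/M)^\times$, a subgroup of index $2^{|\Sigma|}$.
Hilbert reciprocity gives $\chi=1$ on $\mathcal D_\sk$. By the Hasse norm theorem, each $d'$ in this coset belongs to exactly $g(d')$
elements of $\Gamma$. Up to the errors already described, $\cM$ therefore equals
\begin{equation}\label{eq-M}
\frac{2^{|\Sigma|}C_\Sigma\log2}4\sum_\sk J(\sk)\sum_{G_1,G_2,E}\
\sum_{\substack{a_i\in I(G_i)\\a_1a_2\in\mathcal D_\sk}}\frac{(g\vt^2)(a_1a_2)}{a_1a_2}
\sum_{\substack{q_1,q_2\\b\le B^\delta}}h_0\,\Theta_j\,\frac{\vt(q)n_d(q)}q,
\end{equation}
where $q=q_1q_2b$ is prime to $M$.

{\bf Step 4: the Euler product.} We have $n_d(q)=\sum_{kl=q}\mu^2(k)(d/k)\one_{(d,l)=1}$.
Detect $\mathcal D_\sk$ by the real characters $\nu$ modulo $M$. By Lemma \ref{lemm-quad}, the terms with $k>1$ contribute
$O(B^{\eps-\delta})$, as $G\ge B^{20\delta}$. So $n_d(q)$ may be replaced by $\one_{(a_1a_2,q)=1}$.
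Completing the sum over $b$ then costs $O(B^{\eps-\delta/2})$. We are left with the weights
\[W(a_1,a_2,q_1,q_2)=\frac{(g\vt^2)(a_1a_2)}{a_1a_2}\sum_b\Theta_j(q_1,q_2;b)\frac{\vt(q)}q\one_{(q,Ma_1a_2)=1}.\]

Note that $\vt(q)/q$ is the probability that $q\mid v$ for $(u:v)$ uniform in $\bP^1(\widehat\bZ)$.
So at $p\nmid Ma_1a_2$, the local factor of $W$ is the mean over $\bP^1(\bZ_p)$ of the local factor of
$\Theta(\mathbf c)\one_{q_1q_2\mid v}$, with $c_j=v/q_1q_2$. In particular $W\ge0$. The series
$D(\mathbf s)=\sum Wa_1^{-s_1}a_2^{-s_2}q_1^{-s_3}q_2^{-s_4}$ is an Euler product over $p\nmid M$. For $s_i\ge0$ its factors are
\[D_p(\mathbf s)=1+(1+\chi(p))(p^{-1-s_1}+p^{-1-s_2})+p^{-1-s_3}+p^{-1-s_4}+O(p^{-2}).\]
For $n\ge1$, the sum of $\Theta$ over $c_1c_2c_3=p^n$ is $(2p+(2n-1)(p-1))/(p+1)$, and $p^n\|v$ has probability
$(p-1)/(p^n(p+1))$. Adding the terms with $p\nmid v$ and those with $p\mid a_1a_2$, we find
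\[D_p(\mathbf 0)=\frac{1+4p^{-1}+p^{-2}}{(1+p^{-1})^2}+\frac{2(1+\chi(p))p^{-1}}{(1+p^{-1})^2}=F_p.\]
Hence $L^{-4}D(\mathbf s/L)\to\fS/s_1s_2s_3s_4$ for all $s_i>0$.

Twisting by $\chi(a_1a_2)$ does not change $D$. Twisting by $\nu(a_1a_2)$ with $\nu\ne1,\chi$ removes the poles in $s_1$ and $s_2$.
So the restriction $a_1a_2\in\mathcal D_\sk$ multiplies the limit by $2^{1-|\Sigma|}$. Consider the measure which places mass
$L^{-4}W$ at $L^{-1}(\log a_1,\log a_2,\log q_1,\log q_2)$, subject to this restriction. By the continuity theorem for Laplace transforms,
it converges vaguely to $2^{1-|\Sigma|}\fS$ times Lebesgue measure on $\bR_{\ge0}^4$. Finally, $\log2\sum_E$ is a Riemann sum for
$L\int d\se$, and the change of variable from $\se$ to $\sfc_j$ has Jacobian $1$. Substituting in \eqref{eq-M} and summing over $\sk$ proves the proposition.
\end{proof}

\section{Examples}

\begin{nota}
Let $\sigma$ be the automorphism $(x:y:z)\mapsto(2z:x:y)$ of $\bP^2_\bQ$, which has order $3$.
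Let $T_2$ be the blow-up of the orbit of $(1:0:0)$. Let $T_1$ be the blow-up of the orbits of $(1:0:0)$ and $(1:1:-1)$.
For $i=1,2$, put $S_i=T_i/\langle\sigma\rangle$, with minimal resolution $X_i$.
\end{nota}

\begin{prop}\label{prop-examples}
The surface $T_i$ is a split smooth del Pezzo surface of degree $3i$. The quotient $S_i$ is a Du Val del Pezzo surface
of degree $i$ and type $3A_2$, and $T_i\to S_i$ is quasi-\'etale. We have $\rho(T_i)=10-3i$ and $\rho(X_i)=5-i$.
\end{prop}
\begin{proof}
The first orbit consists of the coordinate points. The second consists of the rows of
\[\begin{pmatrix}1&1&-1\\-2&1&1\\2&-2&1\end{pmatrix}.\]
All minors of this matrix are non-zero, and the matrix of reciprocals of its entries has determinant $11/4$.
So no three of the six points are collinear, and the six do not lie on a conic.

The fixed locus of $\sigma$ is one closed point with residue field $\bQ(\sqrt[3]2)$. At each geometric fixed point, the tangent
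eigenvalues are the two primitive cube roots of unity. This gives the assertions on $S_i$, and $\rho(S_i)=\operatorname{rk}\Pic(T_i)^\sigma=4-i$.
Complex conjugation swaps the two eigendirections at the real fixed point, and hence the two exceptional curves above its image.
So the six exceptional curves of $X_i\to S_i$ form one Galois orbit, and $\rho(X_i)=5-i$.
\end{proof}

\begin{rema}
The example of type $3A_2$ in \cite[\S5.3]{Gao24} is justified there by the inequality $\rho(Y)=6>5$. Its cover is a smooth
sextic del Pezzo surface, which has Picard rank at most $4$, so that argument does not apply.
The surface $S_2$ is another form of the same type, for which the cover does have the larger rank.
\end{rema}

\section{Supplements}

\subsection{Proof of Theorem \ref{theo-main}}
For a function $f$ on $X(\bQ_\Sigma)$, let $N(f,B)$ be the sum of $f$ over the points of $U(\bQ)\setminus Z$
of height at most $B$. We first prove that
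\begin{equation}\label{eq-equi}
\frac{N(f,B)}{BL^5}\longrightarrow\alpha(X)\int f\,d\omega_H
\end{equation}
for every continuous $f$.

{\bf Compact support.} Suppose that $f$ has compact support in $U(\bQ_\Sigma)$, and put
\[\Phi(t)=\int_{\bQ_\Sigma^\times}\frac{f(t,\lambda)}{H_\Sigma(t,\lambda)}\,\frac{d\lambda}{|\lambda|_\Sigma}.\]
In the coordinates of Lemma \ref{lemm-fibre}, $H=H_\Sigma\,d'e'r_1r_2$. Fix $t$, $\mathbf a$ and $\mathbf c$.
Only $O(1)$ units $\iota$ occur, and \eqref{eq-R} and \eqref{eq-sizes} show that $r_i\ll R_i$ and $R_1R_2\asymp B/d'e'$.
So the sum over $\iota,r_1,r_2$ is always $O(B/d'e')$, and it is empty unless $R_1,R_2\gg1$.
Fix $\delta>0$. If $R_1,R_2\ge B^\delta$, we claim that the sum equals
\begin{equation}\label{eq-fibreasym}
\frac{B\,\vt(d')\Theta(\mathbf c)}{2d'e'}\big(C_\Sigma\Phi(t)+o(1)\big),
\end{equation}
uniformly in $t,\mathbf a,\mathbf c$.

Indeed, approximate $f$ and $H_\Sigma$ by step functions. We must then count pairs with $r_1r_2\le n$, where $n\asymp R_1R_2$,
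and with $r_1/r_2$ in a real interval $\mathcal I$ and in a reduced class modulo a fixed power $M_1$ of $M$. The region has area
$\frac n2\int_{\mathcal I}ds/s$. The congruence conditions have density $M_1^{-1}\prod_{p\mid M}(1-1/p)$. The coprimality conditions
of Lemma \ref{lemm-fibre} have density $C_0\vt(d')\Theta(\mathbf c)$. If they can be met, this density is $\gg B^{-\eps}$.
M\"obius inversion and (L1) give an error $O(B^\eps(R_1+R_2))$, and \eqref{eq-fibreasym} follows.

The conditions $R_1,R_2\ge1$ are the two inequalities which cut $\cP$ out of $\cC$. By the unweighted form of
Proposition \ref{prop-base}, the terms with $1\ll\min(R_1,R_2)<B^\delta$ contribute $O(\delta BL^5)$.
Apply the weighted form to continuous approximations of $\one_\cP$, and let $\delta\to0$. We obtain
\[\frac{N(f,B)}{BL^5}\longrightarrow\frac{\vol\cP}4\,C_\Sigma^2\fS\int_\cU\frac{\Phi(t)\,dt}{|t^2-m|_\Sigma}.\]
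Since $C_\Sigma^2\fS=\prod_{p\mid M}(1-1/p)^6\prod_{p\nmid M}(1-1/p)^6\omega_p(X(\bQ_p))$,
this is \eqref{eq-equi}, by Proposition \ref{prop-constant} and \eqref{eq-measure}.

{\bf The boundary.} The set $U(\bQ_\Sigma)$ has full measure in $X(\bQ_\Sigma)$. So it suffices to show that,
outside a large compact subset of $U(\bQ_\Sigma)$, the number of points is an arbitrarily small multiple of $BL^5$.

Put $|t|_*=\max_{p\in\Sigma}\max(1,|t|_p)$. On a block, $|t|_*\ll P$, and \eqref{eq-fibrebound} is
$\ll B\tau(d)\tau_3(v')|t|_*^{1/100}/GE$. Split $|t|_*$ dyadically and apply Proposition \ref{prop-upper}.
The $\kappa$-extreme fibres in a block then carry $\ll B(\kappa^{1/2}+P^{-1/20})(\log2P)^3$ points.
Summing over the blocks with $P\ll B$ gives $O(B(\kappa^{1/2}L^5+1))$.

Now fix $\kappa$. The remaining $t$ lie in a compact subset of $\cU$. Use Lemma \ref{lemm-fibre} and \eqref{eq-R} with $\{\infty\}$.
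If $\lambda$ lies outside a sufficiently large compact subset of $\bQ_\Sigma^\times$, then some $r_i$ is at most $\eta R_i$, or is
divisible by a fixed power $p^n\ge1/\eta$ of some $p\mid M$. Here $\eta>0$ is as small as we please.
This leaves $O(\eta R_1R_2)$ pairs. By Proposition \ref{prop-upper}, their total number is $O_\kappa(\eta BL^5)$.
This completes the proof of \eqref{eq-equi}.

Since $\Sigma$ can be enlarged at will, \eqref{eq-equi} gives equidistribution. A proper closed subset of $X$ has measure zero,
so \eqref{eq-main1} follows for every $V$.

{\bf The thin set.} The equations of $T$ can be written as
\[xy=w_1^2=(w_2+z)\cdot\frac{w_2-z}m.\]
So $Y$ is a split toric weak del Pezzo surface of degree $4$, with torus $w_1\ne0$, and $\rho(Y)=6$.
The map $\pi$ is the quotient by $(w_1,w_2)\mapsto(-w_1,-w_2)$, which fixes only two points of $T$, both with $xy=0$.
Hence each point of $Z\cap U$ has exactly two rational preimages, and they lie in the torus. By Section \ref{sec-peyre},
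\[N(V\cap Z,H,B)\sim\tfrac12\,c(Y,\pi^*H)\,BL^5.\]
Adding \eqref{eq-main1} gives \eqref{eq-main2}.\qed

\subsection{Proof of Theorem \ref{theo-excess}}
(1) Let $i$ be the degree of $S$. Geometrically, the cover is Galois with abelian group $\Delta$ \cite[\S3.1]{Gao24}.
Put $n=|\Delta|$ and $W=\Pic(\overline Y)_\bQ$, so that $\dim W=10-ni$.

A local generator of the canonical sheaf of $S$ pulls back to an invariant nowhere vanishing $2$-form on an open subset of $Y$.
So each $\sigma\in\Delta\setminus\{1\}$ has isolated fixed points on $Y$, with eigenvalues $\zeta^{\pm1}$ of the same order as $\sigma$.
The holomorphic Lefschetz formula reads $\sum|1-\zeta|^{-2}=1$. Thus $\sigma$ has a fixed point, and it has exactly $4,3,2$ fixed points
when its order is $2,3,4$. By the topological Lefschetz formula, its trace on $W$ is then $2,1,0$, respectively.

The quotient $Y/\Delta$ is defined over the ground field, because the Galois group normalises $\Delta$. It is singular,
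has Du Val singularities, and is crepant over $S$. So $X$ is its minimal resolution, and $\Pic(\overline X)_\bQ$ is the direct sum of
$W^\Delta$ and a non-zero permutation module. Taking Galois invariants gives
\[\rho(Y)-\rho(X)\le\dim W-\dim W^\Delta-1.\]
Averaging traces shows that the right-hand side equals $3-i$ for $n=2$, equals $5-2i$ for $n=3$, and is at most $6-3i$ for $n=4$.
For $n\ge5$ we have $i=1$, $\dim W\le5$ and $\dim W^\Delta\ge1$, so it is at most $3$. Since $ni\le9$, the stated bounds follow.

(2) By Proposition \ref{prop-examples}, $\rho(T_i)-\rho(X_i)$ is $3$ for $i=1$ and $1$ for $i=2$. The surface $T_i$ has a rational point and
a conic bundle all of whose fibres are split. For such a surface, \cite[Theorem 1.6]{FLS18} gives
$N(V,H,B)\gg B(\log B)^{\rho(T_i)-1}$ for every non-empty open set $V$ and every anticanonical height.
The pull-back of a height on $X_i$ is comparable to an anticanonical height on $T_i$, and $T_i\to S_i$ is at most three-to-one.
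Hence $N(V_i,H,B)\gg B(\log B)^{9-3i}$.\qed

\end{document}
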